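# Rational synthesis against subgame-perfect equilibria is 2EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-cooperative rational synthesis, a leader commits to a strategy in a game on a finite graph and must win under every subgame-perfect equilibrium (SPE) of the other players. For parity objectives, this problem was known to be PSPACE-hard and in 2EXPTIME. We prove that it is 2EXPTIME-complete, already for safety, Büchi and co-Büchi objectives. We also prove that it is EXPTIME-complete for reachability objectives, 2EXPTIME-complete for LTL objectives, and PSPACE-complete for parity objectives with any fixed number k ≥ 2 of followers.

## 1. Introduction

Non-cooperative rational synthesis was introduced by Kupferman, Perelli and Vardi [3]. A system, the *leader*, announces a strategy. The k components of its environment, the *followers*, respond with an equilibrium for their own objectives. The leader must win whichever equilibrium they choose. We call the decision problem *Nash synthesis* or *SPE synthesis*, according to the equilibrium notion. Games are turn-based and strategies are pure.

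### Previous results

Condurache, Filiot, Gentilini and Raskin [4] showed that Nash synthesis is PSPACE-complete for reachability, safety, Büchi and co-Büchi objectives, and in EXPTIME for parity objectives. For parity objectives and fixed k, they showed that it is in PSPACE, NP-hard and coNP-hard. Kupferman and Shenwald [5] showed that it is 2EXPTIME-complete for LTL.

The best bounds for SPE synthesis are due to Bruyère, Raskin, Reynouard and van den Bogaard [2]:

- For parity objectives, the problem is in 2EXPTIME and PSPACE-hard.
- For parity objectives and fixed k, it is in EXPTIME, NP-hard and coNP-hard.
- For reachability objectives and fixed k, it is in P.

Their parity algorithm is exponential in the size of the graph. Applied to LTL through deterministic automata, it gives a triply exponential bound, as does the Strategy Logic encoding of [3] (see [2]).

### New results

**Theorem 1.** SPE synthesis is 2EXPTIME-complete for each of the following classes of objectives: safety, Büchi, co-Büchi and parity.

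**Theorem 2.** SPE synthesis for reachability objectives is EXPTIME-complete. On a graph with vertex set V, it can be solved in time |V|^{O(1)} · 2^{O(k log k)}.

**Theorem 3.** SPE synthesis for LTL objectives is in 2EXPTIME, and hence 2EXPTIME-complete.

**Theorem 4.** For every fixed k ≥ 2, both SPE synthesis and Nash synthesis are PSPACE-complete for parity objectives.

Theorem 1 is the main result. With the time hierarchy theorem, it shows unconditionally that SPE synthesis is harder than Nash synthesis for these objectives.

### Method

Brihaye, Bruyère, Goeminne, Raskin and van den Bogaard [1] characterise the SPE outcomes of quantitative reachability games by a labeling that is strengthened until it reaches a fixed point. We run such an iteration on the infinite tree of an unknown leader strategy, and we keep track of the *stage* at which each label appears.

The stages forbid circular justifications of labels. Our lower bound uses this to keep exponentially many obligations of the leader in force at once. These obligations store the tape of a Turing machine. For reachability objectives, the stages instead give a small certificate.

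## 2. Preliminaries

A game consists of a finite directed graph (V,E) without dead ends, an initial vertex, players Π = {0,…,k}, an owner for each vertex, and an objective W_i ⊆ V^ω for each player. Player 0 is the leader. Player i *wins* a play if the play is in W_i, and *loses* it otherwise. A parity objective requires the largest priority seen infinitely often to be even.

We identify a leader strategy with the tree T of histories compatible with it, and call these histories *nodes*. A leader node has exactly one child. A *play from a node h* is an infinite path of T that starts at h. Its winners and losers are those of the whole branch from the root.

A *profile* σ chooses a child of every node. Its outcome from h is written Out_σ(h), or Out(h). A profile is an *SPE* if the following holds for every node h and follower i: if i loses Out(h), then i loses every play from h that obeys σ at the nodes not owned by i. It is a *Nash equilibrium* if this holds at the root. We often use this consequence:

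> (★) In an SPE, if a follower owns g and wins Out(g′) for some child g′ of g, then he wins Out(g).

The tree T is a *solution* if the leader wins Out_σ(root) for every SPE σ of T. SPE synthesis asks whether a solution exists. Nash synthesis is defined in the same way with Nash equilibria.

We use the following published results.

- **F1** [8]. Every turn-based game on a countable graph, with finitely many players and Borel win/lose objectives, has an SPE.
- **F2** [9]. Alternating polynomial space equals EXPTIME. Alternating exponential space equals 2EXPTIME.
- **F3** [10]. Two-player Rabin games on countable graphs are determined. If the player with the Rabin objective wins, he has a positional winning strategy.
- **F4** [11]. A nondeterministic Büchi automaton with s states can be converted into a deterministic parity automaton with 2^{O(s log s)} states and O(s) priorities. An LTL formula can be converted into a Büchi automaton of exponential size.
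- **F5** [12, 15]. Consider a two-player game with n vertices and M colours, whose objective is a Boolean formula over statements "colour c occurs infinitely often". It can be solved in polynomial space. Using latest appearance records, it can also be solved in time (n·M!)^{O(M)} times a polynomial in the formula size.

## 3. Labels and ranks

Fix a tree T. The operator F below is a form of the iterations of [1] and of Flesch and Predtetchinski [6], later formalised as the negotiation function [7]. We prove the properties that we need.

A *labeling* λ is a set of pairs (i,h), where i is a follower and h is a node. The intended meaning of (i,h) is "i wins from h in every SPE".

An *alternative* of a play π is a pair (j,g) such that j is a follower who loses π, and g is a child, not on π, of a node of π owned by j. A play is *λ-consistent* if none of its alternatives is in λ.

Let τ be a profile on the subtree at h. Let R be the set of nodes reachable from h when everyone except i obeys τ. We call τ a *λ-punishment of i at h* if:

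- i loses every play from h that stays in R, and
- Out_τ(g) is λ-consistent for every g ∈ R.

Let F(λ) be the set of pairs (i,h) for which no λ-punishment of i at h exists. The operator F is monotone.

**Lemma 5.** If F(λ) ⊆ λ, then every λ-consistent play π from the root is the outcome of an SPE.

*Proof.* We define σ from the root downwards. We maintain a *plan*, which is a λ-consistent play from the current node, and possibly a current punishment. At the root, the plan is π and nobody is punished.

At a node g with a plan, σ follows the plan. The child on the plan inherits the rest of the plan and the current punishment. Let g′ be another child, and let j be the owner of g.

- If j wins the plan, let σ be any SPE on the subtree at g′, using F1.
- If j loses the plan and is currently punished by τ, keep τ. The new plan is Out_τ(g′).
- Otherwise, (j,g′) is an alternative of the plan. It is not in λ, so it is not in F(λ). Start a λ-punishment τ′ of j at g′. The new plan is Out_τ′(g′).

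It suffices to check the SPE condition at a node h with a plan. Suppose that follower j loses this plan, and consider a play from h on which only j disobeys σ. If this play ever leaves the plan, it reaches a node where j is punished by some τ. From there on, j loses every plan and nobody else leaves the plan. So τ stays in force, and j loses the play. ∎

For ordinals α, put λ_{<α} = ⋃_{β<α} λ_β and λ_α = F(λ_{<α}). This increasing sequence reaches a fixed point of F. The *rank* r(i,h) is the least α with (i,h) ∈ λ_α. If there is none, the rank is ∞, which is larger than every ordinal.

**Lemma 6 (descent).**

(a) If T is a solution, every play from the root that the leader loses has an alternative of rank less than ∞.

(b) Suppose that r(i,h) < ∞ and that i loses a play π from h. Then π has an alternative (j,g) with r(j,g) ≤ r(i,h), where the inequality is strict if j ≠ i.

*Proof.* Part (a) follows from Lemma 5 applied to the fixed point.

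For (b), let α = r(i,h), and suppose that no such alternative exists. Then π is λ_{<α}-consistent. Every alternative of the form (i,g) has rank greater than α, so there is a λ_{<α}-punishment of i at g. Follow π, and use these punishments on their subtrees, which are disjoint. The result is a λ_{<α}-punishment of i at h. This contradicts (i,h) ∈ λ_α. ∎

In particular:

> (†) If i loses a play from h that has no alternatives, then r(i,h) = ∞.

## 4. Games that run programs

For a set L of players, the *sink* [L] is a vertex whose only edge is a self-loop. In all our constructions, a play that ends in [L] is lost exactly by the players in L. Vertices with one successor belong to the leader. We use two special followers, u and a. Player u belongs to no such set L.

We build games from the following instructions.

**Offer(j).** Follower j either moves to [∅] or continues.

**Require(j,L).** Here L is a set of followers with j ∈ L and a,u ∉ L. First, a either moves to [{0,a}] or continues. Then j either moves to [L ∪ {a}] or continues to a vertex with one successor. A node that ends in this last vertex is a *j-checkpoint*.

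**Registers.** A Boolean register z has two followers z⁰ and z¹ of its own.

- The assignment z := ε is the sequence Offer(z⁰); Offer(z¹); Require(z^ε, {z^ε}).
- To read z, the leader announces a bit ε. Then u either moves to [{z^{1−ε}}] or continues along the program branch for the value ε.

Every register is assigned at the start of the program. Player a and the register players own vertices and occur in sinks only as described above. The leader occurs only in [{0,a}] and in the *failure sink* [{0}].

Call T *truthful* if, throughout T, every read announces the value last assigned.

**Lemma 7.** If T is a solution, then r(j,h) < ∞ for every j-checkpoint h. Moreover, T avoids [{0}] and is truthful.

*Proof.* Let g_a, g_j and h be the three consecutive nodes of an execution of Require(j,L). Consider the play from the root to g_a and then to [{0,a}]. One of its alternatives is (a,g_j). All others pair a with a node at the sink [{0,a}], so they have rank ∞ by (†). Lemma 6(a) gives r(a,g_j) < ∞.

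The play from g_j to [L ∪ {a}] is lost by a, and its only alternative is (j,h). Lemma 6(b) gives r(j,h) < ∞.

A play that ends in [{0}] has no alternatives. By Lemma 6(a), T contains no such play.

Finally, suppose that the leader announces 1−ε when the last assignment was z := ε, with checkpoint h. Consider the play from h to this announcement and then to [{z^ε}]. Only z^ε loses it, and he owns none of its nodes. By (†), r(z^ε,h) = ∞, a contradiction. ∎

**Lemma 8.** Let T be truthful and avoid [{0}]. Suppose that 0, a and the register players win all plays of T that reach no sink. Let σ be an SPE such that j wins Out(h) for every j-checkpoint h of every non-register player j. Then the leader wins Out(root).

*Proof.* From one of his checkpoints, the register player z^ε can accept the first Offer he receives. Until then, z has value ε, so no sink containing z^ε can be reached. This strategy wins whatever the others do, so z^ε wins the outcome from that checkpoint.

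Thus j wins Out(h) at every j-checkpoint h, for every j. By (★), σ never moves to the sink [L ∪ {a}] in an execution of Require(j,L). So a wins against σ by always continuing. Since σ is an SPE, a wins Out(root). This play therefore avoids [{0,a}], and the leader wins it. ∎

Reads and assignments suffice to evaluate Boolean circuits. A bit chosen by the leader or by u can be stored by an assignment. So a program of polynomial length, with polynomially many bits and polynomial-time basic operations, compiles in polynomial time into a game. In a truthful tree, the game executes the program correctly.

**Proof of hardness in Theorem 2.** Take an alternating polynomial-space machine that halts on all branches. Keep its configuration in registers. The leader chooses existential moves and u chooses universal moves. Go to [∅] on acceptance and to [{0}] on rejection. The target set of player i consists of the sinks [L] with i ∉ L.

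In a truthful tree, every play reaches a sink. By Lemmas 7 and 8, the solutions are exactly the truthful trees that avoid [{0}]. Such a tree exists if and only if the machine accepts. Now apply F2. ∎

## 5. The 2EXPTIME lower bound

### 5.1 The machine

By F2, it suffices to simulate an alternating machine that halts on all branches and uses N cells, where N is exponential in the input length. We use the standard normal form: existential and universal steps alternate, each step has two possibly equal moves, and halting configurations repeat forever.

A configuration is a word C[1..N] over a fixed alphabet Γ, with a border symbol at positions 0 and N+1. There are fixed local rules f₀ and f₁. If the bit c is chosen at step e, then

C_{e+1}[p] = f_c(C_e[p−1], C_e[p], C_e[p+1]).

The existential player chooses c when e is even, and the universal player chooses c when e is odd. The input is accepted if and only if the existential player can prevent any *rejecting symbol* from appearing. The initial configuration C₀ contains no rejecting symbol, and C₀[p] is computable in polynomial time.

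Fix an injective binary encoding ⟨p,s⟩ ∈ {0,1}ⁿ of positions and symbols, with n polynomial.

### 5.2 Banks and tests

For t ∈ {0,1}, the *bank* D_t consists of a follower d_t and 2n *literal* followers (t,b,ε), where 1 ≤ b ≤ n and ε ∈ {0,1}. For y ∈ {0,1}ⁿ, put

L_t(y) = {d_t} ∪ {(t,b,1−y_b) : 1 ≤ b ≤ n}.

Thus (t,b,x_b) ∈ L_t(y) if and only if x_b ≠ y_b.

The instruction Test_t(y) takes a word y held in registers and never returns. Its implementation depends on the class of objectives.

*Büchi and co-Büchi.* Repeat forever: for b = 1,…,n, read y_b and visit a vertex v(t,b,ε), where ε is the announced value. A play that stays in this loop is lost by d_t. In the Büchi version, (t,b,ε) wins it if and only if v(t,b,ε) occurs infinitely often. In the co-Büchi version, he wins it if and only if v(t,b,1−ε) occurs finitely often. Players outside D_t win it.

*Safety.* For b = 1,…,n, read y_b and execute Offer((t,b,y_b)). Then u chooses a word y′ bit by bit, without using registers. The choice of y′_b leads through a vertex that is unsafe exactly for d_t and (t,b,1−y′_b). The play then loops in a fresh vertex.

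All other plays that reach no sink [L] are won by everyone.

These objectives have the required form. The unsafe or co-Büchi set of a player consists of his losing sinks and the test vertices indicated above. In the co-Büchi case, these are the whole loop for d_t and the vertex v(t,b,1−ε) for (t,b,ε). The Büchi set of a player omits his losing sinks. For a member of D_t it also omits the loop of Test_t, except that (t,b,ε) keeps v(t,b,ε).

In a truthful tree, all three versions have the following properties.

- **T1.** From every entry node of Test_t(y), there is a play with loser set L_t(y) and no alternatives.
- **T2.** If an SPE outcome enters Test_t(y) and d_t loses it, then its loser set is L_t(y).
- **T3.** If a member of D_t loses a play, then d_t loses it, and the play either enters Test_t or ends in [D_t] or [D_t ∪ {a}].

For the loop versions, T1 and T2 are immediate. For safety, T1 is witnessed by declining all Offers and choosing y′ = y. For T2, the outcome passes all n Offers. Their owners win it by (★), which forces y′ = y. Property T3 holds because the two sinks named there are the only sinks of the program below that meet D_t.

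### 5.3 The program

The program runs in phases e = 0,1,2,…. Phase e uses bank t = e mod 2. The program stores only t and whether e = 0, so its size is polynomial.

```
Phase e, with t = e mod 2:

0. The leader (if t = 0) or u (if t = 1) chooses a bit c.  Set p := 1.
1. Set s := f_c(Look(p-1), Look(p), Look(p+1)).
   If s is rejecting, go to [{0}].  Set x := <p,s>.
2. Require(d_t, D_t).
3. For b = 1,...,n: read x_b; player (t,b,x_b) chooses BACK or ON.
     BACK: u chooses a number p', bit by bit.
           If 1 <= p' < p, set p := p' and go to line 1.
           Otherwise go to [∅].
     ON:   u either moves to [D_t] or lets the loop continue.
4. If p < N, set p := p+1 and go to line 1.
   Otherwise start phase e+1.

Look(q):
   If e = 0, or q is 0 or N+1, return C_0[q].
   Otherwise the leader announces a symbol s1.
   Then u either lets Look return s1, or picks a symbol
   s2 ≠ s1 and starts Test_{1-t}(<q,s2>).
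```

The value of p is the *address*. A node at which BACK or ON is chosen is a *literal node*. The bits chosen in line 0 along a history determine configurations C₀, C₁, …. An announcement in Look(q) during phase e is *correct* if it equals C_e[q].

The idea is as follows. A checkpoint in line 2 obliges the leader to make d_t win. After line 3, what remains of this obligation is that Test_t(x) must be unavailable in the next phase. Tests of other words are harmless, because some literal player would prefer BACK. Writing at larger addresses does not cancel the obligation, because the BACK moves there rely on checkpoints at smaller addresses. So N obligations accumulate, one for each cell.

### 5.4 If the machine accepts, there is a solution

Let the leader be truthful, make only correct announcements, and choose her bits according to a winning existential strategy. Her tree T avoids [{0}]. In phase e, line 3 at address p always runs with x = ⟨p,C_{e+1}[p]⟩.

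Let σ be an SPE of T. By Lemma 8, it suffices to prove the following.

**Claim.** For each t, player d_t wins Out(h) at every d_t-checkpoint h.

Fix t. We use induction on the address p of h, simultaneously for all phases that use bank t.

*Step 1: the owner of any literal node g of bank t with address p wins Out(g).*

Let g′ be the BACK child of g. Suppose that Out(g′) reaches the vertex of d_t in line 2. The first time it does so, the address is smaller than p. So d_t wins Out(g′), by the induction hypothesis and (★).

Otherwise, Out(g′) ends in a sink disjoint from D_t or enters Test_{1−t}. Again d_t wins it.

By T3, all of D_t wins Out(g′). Now apply (★) at g.

*Step 2: d_t wins π = Out(h).*

Suppose that he loses π. Only a register read separates h from the next literal node, so π passes through that node. Its owner wins π by Step 1. Hence π ends in neither [D_t] nor [D_t ∪ {a}].

By T3 and T2, π enters some Test_t(y) and has loser set L_t(y). The test starts in a phase e+1 such that phase e uses bank t, and h lies in phase e or earlier. Since announcements are correct, y = ⟨q,s⟩ for some q and some s ≠ C_{e+1}[q].

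The play π completes phase e, and the address increases only in line 4, by one. So after h, the play π runs through all of line 3 in phase e at address p. It does so with x = ⟨p,C_{e+1}[p]⟩, and x ≠ y.

By Step 1, all the players (t,b,x_b) win π. But x ≠ y, so one of them belongs to L_t(y). This contradiction proves the claim. ∎

### 5.5 If there is a solution, the machine accepts

Let T be a solution. By Lemma 7, T is truthful and avoids [{0}], and r(d_t,h) < ∞ at every d_t-checkpoint h.

Say that the followers *proceed* when none of them moves to a sink or starts a test. Call a node at which phase e starts *reliable* if all announcements in Look made below it during phase e are correct. The start of phase 0 is reliable, since that phase has no such announcements.

**Lemma 9.** Take a reliable start of phase e, and a choice of c that is available there in T. Then C_{e+1} contains no rejecting symbol, and there is a reliable start of phase e+1 below this choice.

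The lemma gives the existential player a winning strategy. She maintains a reliable node, copies the leader's bit at even steps, and feeds the universal player's bit to T at odd steps. So it remains to prove the lemma.

*Proof.* Let t = e mod 2 and x^p = ⟨p,C_{e+1}[p]⟩. By reliability, line 1 at address p always computes the symbol C_{e+1}[p] in this phase. Since T avoids [{0}], the followers can always proceed from line 1 to the checkpoint of line 2.

We construct nodes g₁, h₁, g₂, …, h_N, g_{N+1} along one branch. Let g₁ be the node at which line 1 first starts. Suppose that g_p starts line 1 with address p.

- Let H_p be the set of d_t-checkpoints with address p that can be reached from g_p within phase e, without jumping back to an address below p. This set is nonempty.
- Choose h_p ∈ H_p that **minimises** r(d_t,h_p). Call this minimum α_p.
- From h_p, let the followers proceed through lines 3 and 4, always choosing ON. Let g_{p+1} be the node reached.

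The node g_{N+1} starts phase e+1. Every symbol of C_{e+1} is computed on the way, so none is rejecting.

Suppose that g_{N+1} is not reliable. Then, below it in phase e+1, the leader makes an incorrect announcement in some Look(p). At that point u can start Test_t(x^p). Let π be the play that goes from h_p through g_{N+1} to this test and then continues as in T1. Its loser set is L_t(x^p), which contains d_t.

By Lemma 6(b), π has an alternative (j,g′) with

r(j,g′) ≤ α_p < ∞.

Here j ∈ D_t. Members of D_t own no nodes in phase e+1 before the test, and the part of π inside the test has no alternatives. So the parent g of g′ lies in phase e. There are three cases.

*Case 1: j = d_t.* Then g′ is at the sink [D_t ∪ {a}]. By (†), r(j,g′) = ∞, a contradiction.

*Case 2: g is a literal node and g′ is its ON child.* From g′, player u can move directly to [D_t]. By (†), r(j,g′) = ∞, a contradiction.

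*Case 3: g is a literal node and g′ is its BACK child.* The literal nodes between h_p and g_{p+1} belong to the players (t,b,x^p_b), who win π. So g lies after g_{p+1}. By construction, its address is larger than p.

Define a play π′ from g′ as follows. Player u chooses p′ = p, the followers proceed to the vertex of d_t in line 2, and d_t moves to [D_t ∪ {a}]. Let h′ be the checkpoint that d_t declines. The path from g_p to h′ stays in phase e and never jumps below address p. Hence h′ ∈ H_p.

Player j loses π′. One alternative of π′ is (d_t,h′). All others pair a with a node at [{0,a}], and have rank ∞. Since j ≠ d_t, Lemma 6(b) gives

r(d_t,h′) < r(j,g′) ≤ α_p.

This contradicts the minimality of α_p. So g_{N+1} is reliable. ∎

We have proved 2EXPTIME-hardness for safety, Büchi and co-Büchi objectives, and hence for parity objectives. The upper bounds of Theorem 1 follow from Section 7. For parity objectives, the upper bound was first proved in [2].

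## 6. The upper bound for reachability

For reachability objectives we can use the Boolean form of the one-step update of [1]:

F₁(λ) = {(i,h) : i wins every λ-consistent play from h}.

This operator is monotone. In this section, ranks are defined by iterating F₁ in place of F.

**Lemma 10.** For reachability objectives, these ranks satisfy Lemma 6, and the inequality in (b) can always be taken strict.

*Proof.* The strict form of (b) is immediate from the definition of F₁.

For (a), let μ be the fixed point. By Lemma 5, it suffices to show F(μ) ⊆ μ. Let (i,h) ∉ μ = F₁(μ). Choose a μ-consistent play from h that i loses. Each of its alternatives (i,g) lies outside μ, so we can choose such a play from g as well, and so on.

These plays define a profile. From every node that i can reach against it, the outcome is μ-consistent and lost by i. In particular, none of these histories has visited the target of i. So the profile is a μ-punishment, and (i,h) ∉ F(μ). ∎

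A *marking* of T selects some follower nodes, called *marks*, and a child w(m) of each mark m. A branch through m *follows* the mark if it contains w(m), and *leaves* it otherwise. We add a virtual mark above the root. It belongs to the leader, and its selected child is the root.

A marking is *valid* if every branch satisfies two conditions:

1. It contains finitely many marks.
2. It leaves the last mark owned by one of its losers, if there is such a mark.

**Lemma 11.** For reachability objectives, T is a solution if and only if it has a valid marking.

*Proof.* Take a valid marking and an SPE. Call a mark m *bad* if its owner loses Out(w(m)).

Suppose that m is bad. Let m′ be the last mark owned by a loser on the branch of Out(w(m)). This branch follows m and leaves m′, so m′ lies strictly below m. The owner of m′ loses Out(m′). By (★), he also loses Out(w(m′)), so m′ is bad. Repeating this gives a branch with infinitely many marks, which is impossible. So the virtual mark is not bad, and T is a solution.

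Conversely, let T be a solution. For a node g of follower j, choose a child w(g) that minimises r(j,w(g)), and let ρ(g) be this minimum. Give the virtual mark the value ρ = ∞.

A mark m *recruits* the following nodes: on each play from w(m), and for each follower j, the first node g of j with ρ(g) < ρ(m), if there is one. Let the marks be the closure of the virtual mark under recruitment.

On a fixed branch, each mark recruits at most k nodes, and ρ decreases strictly along recruitment. By König's lemma, the branch contains finitely many marks.

Now suppose that a branch follows a mark m whose owner loses it. By Lemma 10, its part from w(m) has an alternative (j,g′) of rank less than ρ(m). The parent g of g′ has ρ(g) < ρ(m). So m recruits a later node of the loser j on this branch, and m is not the last mark of a loser. Hence the marking is valid. ∎

The existence of a tree with a valid marking is decided by a two-player game. Eve moves for the leader and chooses the marks and their selected children. Adam moves for the followers. Positions record:

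- which players have visited their targets,
- the order of the players' latest marks, and
- whether each of these marks was followed.

There are |V|^{O(1)} · 2^{O(k log k)} positions. Eve wins if, from some point on, no mark is placed and the record satisfies condition 2. Here the players who have not visited their targets count as losers. This is a co-Büchi game, so it can be solved in time polynomial in its size. This completes the proof of Theorem 2. ∎

## 7. Upper bounds for parity and LTL

Assume that all objectives are parity objectives with at most κ priorities. We use a Prover–Challenger game of the kind used in [2, 14]. We then determinise only automata whose state sets are independent of the graph. This avoids the exponential dependence on |V|.

Fix T. In the game G(T), Prover first chooses a set L ⊆ Π with 0 ∈ L, and play starts at (root,L). At a position (g,L), where j owns g, Challenger has two options.

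- He may *pass*. Then Prover chooses a child g′, and play moves to (g′,L).
- If j is a follower in L, he may make j *deviate*. Then Challenger chooses a child g′, Prover chooses a set L′ containing j, and play moves to (g′,L′).

Let K be the loser set of the resulting branch. Challenger wins in two cases:

- There are finitely many deviations, and the final set L differs from K.
- There are infinitely many deviations, all but finitely many are by one player j, and j ∉ K.

**Lemma 12.** Prover wins G(T) if and only if T is not a solution.

*Proof.* Let σ be an SPE whose outcome the leader loses. Prover follows σ after passes, and always announces the loser set of Out_σ(g). This is legal by (★). If there are finitely many deviations, the final set equals K. If eventually only j deviates, and he does so infinitely often, then j ∈ K by the definition of an SPE. So Prover wins.

Conversely, fix a winning strategy of Prover. We define σ and attach histories of G(T) to nodes, starting with her initial choice at the root. Suppose that the history attached to g ends in (g,L), and that j owns g.

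Let σ(g) be Prover's answer to a pass, and attach the extended history to that child. If j ∈ L, attach to every other child the history extended by the corresponding deviation and Prover's answer. If j ∉ L, use arbitrary SPEs on the subtrees of the other children, by F1.

Passing forever shows that Out_σ(g) has loser set L. Let i be a follower in L, and take a play from g on which only i disobeys σ. It corresponds to a play of G(T) in which, after g, only i deviates and every announced set contains i. Prover wins this play, so i loses. Hence σ is an SPE, and the leader loses its outcome. ∎

Record the deviating player in an intermediate position of each deviation. Challenger's objective is then the union of the following conditions.

- For a set L and a player i: eventually there are no deviations and the announced set is L, and L is wrong about whether i loses.
- For a follower j: eventually only j deviates and every announced set contains j, and j wins.

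Each of these is the conjunction of a co-Büchi condition and a parity condition. Their union is therefore a Rabin condition. By F3 and Lemma 12, T is a solution if and only if Challenger has a positional winning strategy. Such a strategy annotates each node with a function γ that maps each L ⊆ Π to "pass" or to a child.

Now consider the following game on the original graph. At a vertex v with owner j, Eve chooses a legal function γ from subsets of Π to "pass" or successors of v. The next vertex v′ is chosen by Eve if j = 0, and by Adam otherwise. The step emits the letter

(j, P, Q), where P = γ⁻¹(pass) and Q = γ⁻¹(v′).

A *thread* over a sequence of letters (j_m,P_m,Q_m) is a sequence L₀, L₁, … with 0 ∈ L₀ such that, for each m, one of the following holds:

- L_m ∈ P_m and L_{m+1} = L_m;
- L_m ∈ Q_m and j_m ∈ L_{m+1}. This counts as a deviation by j_m.

The threads are exactly the plays of G(T) that run along this branch and obey the annotation.

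For K ⊆ Π, let X_K be the set of letter sequences with a thread that Prover wins when the loser set is K. A Büchi automaton with 2^{O(k)} states recognises X_K. It guesses the thread and checks one of three conditions: the thread is eventually K with no further deviations; some member of K deviates infinitely often; or two distinct players deviate infinitely often. By F4, X_K has a deterministic parity automaton with 2^{2^{O(k)}} states and 2^{O(k)} priorities.

Let Eve win a play with loser set K if its letter sequence is not in X_K. Her winning strategies correspond exactly to trees T with a positional winning strategy for Challenger. So she wins if and only if a solution exists.

Take the product with the automata for all K. Assuming |V| ≥ 2, we obtain a game with

|V|^{2^{O(k)}} vertices and M = (k+1)κ + 2^{O(k)} colours.

Its objective is a Boolean combination of parity conditions, so F5 applies. We draw three conclusions.

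**Parity.** The running time is doubly exponential. This also covers Büchi and co-Büchi objectives.

**Fixed k.** The game and its objective have polynomial size, so the problem is in PSPACE.

**LTL.** Convert each formula to a deterministic parity automaton by F4, and take the product with the graph. This preserves histories, losers and equilibria. Now |V| is doubly exponential and κ is exponential in the input size. So the game above has doubly exponentially many vertices and exponentially many colours. By F5, it can be solved in doubly exponential time.

Safety objectives are expressible in LTL, so Theorem 1 is now proved. Two-player LTL games are 2EXPTIME-hard [13], and they are the special case of one follower who always wins. This proves Theorem 3. ∎

## 8. PSPACE-hardness with two followers

We adapt a QBF game of Hunter and Dawar [12] and express its objective with three parity conditions.

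Let Ψ = Q_n x_n … Q₁ x₁ φ, where φ is a conjunction of nonempty clauses. In each round, Adam chooses a clause and Eve chooses one of its literals. A literal *recurs* if it is chosen infinitely often. The *top* variable is the variable of largest index that has a recurring literal. Eve wins if the top variable is existential and exactly one of its literals recurs, or if it is universal and both recur.

**Lemma 13.** Eve wins this game if and only if Ψ is true.

*Proof.* Suppose that Ψ is true. Eve maintains values for the universal variables, and sets the existential variables by fixed Skolem functions. She always chooses a true literal. If its variable is universal, she then flips that variable.

The variables outside the top variable in the quantifier prefix eventually stop changing. If the top variable is existential, it stops changing too, so only one of its literals recurs. If it is universal, it flips exactly when it is chosen, so both literals recur.

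Suppose that Ψ is false. Adam maintains values for the existential variables, and sets the universal variables by a fixed falsifying strategy. He always chooses a false clause. If Eve's literal has an existential variable, he flips that variable. By the same argument, a universal top variable has one recurring literal and an existential top variable has two. So Adam wins. ∎

Define three objectives according to the top variable x_i.

| Top variable | W₀ | W₁ | W₂ |
|---|---|---|---|
| existential | x_i does not recur | ¬x_i recurs | true |
| universal | x_i recurs | true | ¬x_i recurs |

These are parity objectives. Give the literals (x_i, ¬x_i) the priorities 4i plus the offsets below, and give all other vertices priority 0.

| Variable | W₀ | W₁ | W₂ |
|---|---|---|---|
| existential | (1,0) | (1,2) | (0,0) |
| universal | (2,1) | (0,0) | (1,2) |

Eve wins a play exactly when it satisfies W₁ ⇒ (W₀ ∧ W₂). Also, every play outside W₁ is in W₂.

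Give Eve's vertices to the leader and Adam's vertices to follower 1. Add two vertices in front of the game. At the first, follower 2 moves to [{0,2}] or continues. At the second, follower 1 moves to [∅] or enters the QBF game.

Suppose that Ψ is true, and let the leader use a winning strategy of Eve. Follower 2 wins every play on which he continues, so he continues in every Nash equilibrium. Follower 1 can then win by moving to [∅], so he wins the outcome. Hence the leader wins the outcome of every Nash equilibrium, and in particular of every SPE.

Suppose that Ψ is false. Every leader strategy admits a play π in the QBF game that follower 1 wins and that player 0 or player 2 loses. Let follower 1 follow π, and use arbitrary SPEs off π. Let follower 2 move to [{0,2}] if he loses π, and continue otherwise. This profile is an SPE, hence also a Nash equilibrium, and the leader loses its outcome.

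So both problems are PSPACE-hard for k = 2. For larger k, add followers who own no vertices. Membership in PSPACE follows from Section 7 for SPE synthesis and from [4] for Nash synthesis. This proves Theorem 4. ∎

## References

1. T. Brihaye, V. Bruyère, A. Goeminne, J.-F. Raskin, M. van den Bogaard. The complexity of subgame perfect equilibria in quantitative reachability games. *Logical Methods in Computer Science* 16(4), 2020.
2. V. Bruyère, J.-F. Raskin, A. Reynouard, M. van den Bogaard. The non-cooperative rational synthesis problem for SPEs and ω-regular objectives. *CONCUR 2025*. Full version: arXiv:2412.08547.
3. O. Kupferman, G. Perelli, M. Y. Vardi. Synthesis with rational environments. *Annals of Mathematics and Artificial Intelligence* 78, 2016.
4. R. Condurache, E. Filiot, R. Gentilini, J.-F. Raskin. The complexity of rational synthesis. *ICALP 2016*.
5. O. Kupferman, N. Shenwald. The complexity of LTL rational synthesis. *TACAS 2022*.
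6. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Mathematics of Operations Research* 42, 2017.
7. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. *CONCUR 2021*.
8. M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. *FSTTCS 2006*. See also E. Grädel, M. Ummels, Solution concepts and algorithms for infinite multiplayer games, in *New Perspectives on Games and Interaction*, 2008.
9. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.
10. N. Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. *Annals of Pure and Applied Logic* 69, 1994. See also W. Zielonka, *Theoretical Computer Science* 200, 1998.
11. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3), 2007. For LTL: M. Y. Vardi, P. Wolper, Reasoning about infinite computations, *Information and Computation* 115, 1994.
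12. P. Hunter, A. Dawar. Complexity bounds for regular games. *MFCS 2005*.
13. A. Pnueli, R. Rosner. On the synthesis of a reactive module. *POPL 1989*. See also R. Rosner, *Modular Synthesis of Reactive Systems*, PhD thesis, Weizmann Institute, 1992.
14. V. Bruyère, C. Grandmont, N. Meunier, J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026. Its Prover game originates in N. Meunier's 2016 PhD thesis.
15. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
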